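\documentclass[letterpaper,leqno,11pt,oneside]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[height=9.6in,width=5.95in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{rem}[lem]{Remark}
\numberwithin{equation}{section}

\newcommand{\I}{{\rm i}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\ee}{\mathbb{E}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\aip}{\mathcal{A}_2}
\newcommand{\Kext}{K^{\rm ext}}
\newcommand{\uno}[1]{\mathbf{1}_{#1}}
\DeclareMathOperator{\Ai}{Ai}

\begin{document}

\title[The half line supremum of the parabolic Airy$_2$ process]{A short proof of the formula for the half line supremum of the parabolic Airy$_2$ process}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Quastel and Remenik showed that the supremum of $\aip(t)-t^2$ over a half line, where $\aip$ is the Airy$_2$ process, is distributed up to a shift as a one-point marginal of the Airy$_{2\to1}$ process. We prove this directly from the extended Airy kernel. Inclusion--exclusion expresses the probability of staying below the parabola at finitely many times through a single stopped Brownian motion. Dominated convergence and the reflection principle then give the result. No continuum statistics formula and no discrete model is used.
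\end{abstract}

\maketitle

\section{Introduction}

The limiting fluctuations of a growing interface in the one dimensional KPZ universality class remember the large scale shape of the initial condition. A curved interface leads to the Airy$_2$ process $\aip$ \cite{PS02} and a flat one to the Airy$_1$ process. An interface which is flat on only one side of the origin leads to the Airy$_{2\to1}$ process \cite{BFS08}. Growth from a general initial condition is obtained by optimizing over growth from single points, so the one-point laws of all these processes can be described in terms of $\aip$ alone. The prototype is Johansson's identity \cite{Joh03} (see also \cite{CQR13}),
\[
\pp\Big(\sup_{t\in\rr}\big(\aip(t)-t^2\big)\le m\Big)=F_{\rm GOE}(4^{1/3}m),
\]
in which $F_{\rm GOE}$ is the GOE Tracy--Widom distribution. Quastel and Remenik \cite{QR13a} proved that restricting the supremum to a half line produces the marginals of the Airy$_{2\to1}$ process.

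In this article we give a short proof of their theorem. All that it uses about $\aip$ is its definition and the continuity of its paths.

\subsection{Heuristics}

The process $\aip(t)-t^2$ is the top curve in an infinite family of non-intersecting Brownian motions. For finitely many paths, the Karlin--McGregor formula writes the probability that they all stay below a level $b$ as a determinant whose entries involve one Brownian motion killed at $b$. The killed evolution is the free evolution minus the contribution of the paths which reach $b$. One therefore expects an answer of the form $\det(I-M)$, with $M$ determined by a first passage time.

Suppose that this Brownian motion is at height $x$ at the endpoint of the half line. If $x>b$, the passage has already happened. If $x\le b$, the reflection principle replaces $x$ by $2b-x$. These two cases account for the two terms in the Airy$_{2\to1}$ kernel \eqref{eq:Kalpha} below.

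This picture serves only as motivation. The proof needs no non-intersecting paths, because the one Brownian motion that matters can be read off from the kernel which defines $\aip$.

\subsection{Statement of the main result}

Let $\Ai$ be the Airy function. The \emph{extended Airy kernel} is
\begin{multline}\label{eq:Kext}
\Kext(s,\xi;t,\eta)=\int_0^\infty d\lambda\,e^{(t-s)\lambda}\Ai(\xi+\lambda)\Ai(\eta+\lambda)\\
-\uno{s<t}\int_{-\infty}^\infty d\lambda\,e^{(t-s)\lambda}\Ai(\xi+\lambda)\Ai(\eta+\lambda).
\end{multline}
The law of the Airy$_2$ process is specified by requiring that, for $t_1<\dots<t_n$ and $\xi_1,\dots,\xi_n\in\rr$,
\begin{equation}\label{eq:def}
\pp\big(\aip(t_i)\le\xi_i,\ i=1,\dots,n\big)=\det\big(I-\Kext\big)_{L^2(\bigcup_i\{t_i\}\times(\xi_i,\infty))}.
\end{equation}
The process has a version with continuous paths \cite{PS02,Joh03}, and we work with that version.

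For $\alpha\in\rr$ put $\alpha_+=\max\{0,\alpha\}$ and
\begin{multline}\label{eq:Kalpha}
K_\alpha(x,y)=\int_0^\infty d\lambda\,e^{2\alpha\lambda}\Ai(x-\lambda+\alpha_+^2)\Ai(y+\lambda+\alpha_+^2)\\
+\int_0^\infty d\lambda\,\Ai(x+\lambda+\alpha_+^2)\Ai(y+\lambda+\alpha_+^2),
\end{multline}
and let
\[
G^{2\to1}_\alpha(m)=\det(I-K_\alpha)_{L^2(m,\infty)}.
\]
This is the distribution function of the Airy$_{2\to1}$ process at time $\alpha$ (see \cite[Appendix A]{BFS08}, or Remark \ref{rem:bfs} below). The proof will show that the operators in these determinants are trace class. Their kernels are continuous, so the determinants can equally be read as Fredholm series.

\begin{thm}[{\cite[Theorem 1]{QR13a}}]\label{thm:main}
For all $\alpha,m\in\rr$,
\[
\pp\Big(\sup_{t\le\alpha}\big(\aip(t)-t^2\big)\le m-\min\{0,\alpha\}^2\Big)=G^{2\to1}_\alpha(m).
\]
\end{thm}

The proof rests on the following observation. The second term of \eqref{eq:Kext} is a conjugated heat kernel, and it is strictly triangular in time. Factoring it out of \eqref{eq:def} produces a finite geometric series, which is the inclusion--exclusion formula for the first $t_i$ at which a Brownian motion is above the barrier. Thus the Brownian motion is stopped before any limit is taken, and the function evaluated at the stopping time is only ever needed on or above the barrier, where it decays rapidly in time. This lets us refine the mesh and exhaust the half line together, with one application of dominated convergence.

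\subsection{Connection with earlier proofs}

The proof in \cite{QR13a} has four stages. First, \eqref{eq:def} is converted into a path integral formula on $L^2(\rr)$ \cite{PS02,PS11}. That formula involves the unbounded operators $e^{tH}$, $H=-\partial_x^2+x$, and is justified in \cite{QR13b,BCR15}. Second, a trace norm limit, based on the Feynman--Kac and Cameron--Martin--Girsanov formulas, gives the continuum statistics formula of \cite{CQR13} on a bounded interval. Third, the reflected term in that formula is composed with $e^{tH}$ and computed. Fourth, a remainder is shown to vanish as the interval grows.

Later work introduced kernels written in terms of Brownian hitting times \cite{QR19,MQR21,FV21}. The closest to ours is that of Ferrari and Vet\H{o} \cite[Theorems 1.6 and 4.1]{FV21}, and \eqref{eq:limit} below is a half line instance of these known formulas. They shorten the third stage. However, \cite{QR19} and \cite{FV21} deduce them from \cite{CQR13}, so the first two stages remain, and an unbounded interval requires a further limit.

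The theorem can also be reached through discrete models. One can combine \cite{BFS08} with the variational limit theorems of \cite{CLW16}, or specialize the variational and determinantal descriptions of the KPZ fixed point to half-flat data \cite{MQR21} (see also \cite{BZ19} and \cite[Example 3]{Rah26}). These routes require the exact solution of a particle system or last passage model, followed by its scaling limit.

Several of our ingredients come from these papers. Removing the triangular part of an extended kernel is the algebraic step behind the path integral formulas \cite{PS02,PS11,BCR15}. Dyadic meshes and reflection were applied to this problem in \cite{CQR13,QR13a}. The evaluation of a hitting time kernel by reflection appears in \cite{QR19,MQR21}, and \cite{MQR21} estimates such kernels as integrals of rank one operators. Our contribution is the direct passage from \eqref{eq:def} to the stopped Brownian motion in Lemma \ref{lem:finite}. It makes the path integral formula, the operators $e^{tH}$, the formula on bounded intervals and the remainder estimate all unnecessary.

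\section{Derivation of the formula}

Throughout this section
\[
a=-\alpha,\qquad b=m-\min\{0,\alpha\}^2,\qquad\text{so that}\qquad b+a^2=m+\alpha_+^2.
\]
Since $\Kext(-s,\xi;-t,\eta)=\Kext(t,\eta;s,\xi)$, reversing time transposes the operator in \eqref{eq:def} and hence preserves the law of $\aip$. Our task is therefore to compute the probability that $\aip(t)\le t^2+b$ for all $t\ge a$.

We use the following properties of Fredholm determinants \cite[Chapter 3]{Sim05}. On trace class operators, $\det(I+\cdot)$ is continuous in trace norm, it equals $1$ on nilpotent operators, and $\det((I+X)(I+Y))=\det(I+X)\det(I+Y)$. If $X$ and $Y$ are Hilbert--Schmidt, then $XY$ is trace class and $\det(I-XY)=\det(I-YX)$. We write $f\otimes g$ for the operator with kernel $f(u)g(v)$. Its trace norm is $\|f\|_2\|g\|_2$.

We need two classical facts about the Airy function \cite[\S9.7(ii) and (9.10.13)]{DLMF}:
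\begin{gather}
|\Ai(x)|\le C_c\,e^{-cx}\qquad\text{for all }c>0,\ x\in\rr,\label{eq:airybd}\\
\int_{-\infty}^\infty dx\,e^{wx}\Ai(x)=e^{w^3/3}\qquad\text{for }\operatorname{Re}w>0.\label{eq:laplace}
\end{gather}
Let
\[
\gamma(t,x)=\tfrac23t^3+tx,\qquad h_t(x)=e^{\gamma(t,x)}\Ai(x+t^2),\qquad p_t(x)=\frac{e^{-x^2/4t}}{\sqrt{4\pi t}}.
\]
By \eqref{eq:laplace} the two-sided Laplace transform of $h_t$ is $e^{w^3/3+tw^2}$ for $\operatorname{Re}w>-t$, while that of $p_t$ is $e^{tw^2}$. This gives the well known identities
\begin{equation}\label{eq:heat}
h_s*p_{t-s}=h_t,\qquad\int_{-\infty}^\infty d\lambda\,h_{-s}(x+\lambda)h_t(y+\lambda)=p_{t-s}(y-x)\qquad(s<t).
\end{equation}
For the second one, note that the integral is a continuous function of $y-x$ whose transform on the strip $-t<\operatorname{Re}w<-s$ is $e^{-w^3/3-sw^2}e^{w^3/3+tw^2}=e^{(t-s)w^2}$.

Define elements of $L^2(0,\infty)$ by
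\begin{equation}\label{eq:phipsi}
\begin{aligned}
\varphi_{t,x}(u)&=e^{-au}h_t(x+u)=e^{\gamma(t,x)+(t-a)u}\Ai(x+t^2+u),\\
\psi_{t,x}(u)&=e^{au}h_{-t}(x+u)=e^{-\gamma(t,x)-(t-a)u}\Ai(x+t^2+u).
\end{aligned}
\end{equation}
By the second identity in \eqref{eq:heat}, the definition \eqref{eq:Kext} becomes
\begin{equation}\label{eq:gauge}
\Kext(s,x+s^2;t,y+t^2)=e^{\gamma(s,x)-\gamma(t,y)}\big[\langle\psi_{s,x},\varphi_{t,y}\rangle-\uno{s<t}\,p_{t-s}(y-x)\big].
\end{equation}

Under $\pp_x$, let $(B(t))_{t\ge a}$ be a Brownian motion with transition density $p$ and $B(a)=x$. For a finite set $T\subset(a,\infty)$ put
\[
\tau=\inf\{t\ge a:B(t)>b\},\qquad\tau_T=\min\{t\in T:B(t)>b\},
\]
with $\min\emptyset=\infty$. Then $\tau\le\tau_T$, and $\tau<\infty$ almost surely. For $\sigma=\tau$ or $\sigma=\tau_T$, define an operator on $L^2(0,\infty)$ by
\begin{equation}\label{eq:M}
M_\sigma=\int_{-\infty}^\infty dx\,\ee_x\big[\uno{\sigma<\infty}\,\varphi_{a,x}\otimes\psi_{\sigma,B(\sigma)}\big].
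\end{equation}

We check that this integral converges. Let $\kappa=|a|+1$, and let $C$ denote constants depending only on $a$ and $b$. Apply \eqref{eq:airybd} in \eqref{eq:phipsi}, with $c=\kappa+a$ for $\varphi$ and $c=\kappa$ for $\psi$. For $u>0$, $x\in\rr$, $t\ge a$ and $y\ge b$ we get
\begin{equation}\label{eq:bounds}
|\varphi_{a,x}(u)|\le Ce^{-\kappa x-u},\qquad
|\psi_{t,y}(u)|\le Ce^{-\frac23t^3-(t+\kappa)y-u}\le Ce^{-4\kappa^2(t-a)-u}.
\end{equation}
The last step holds because $(t+\kappa)y\ge(t+\kappa)b$ and the cubic term dominates any linear one. Since $\sigma\ge\tau$ and $B(\sigma)\ge b$, the integrand in \eqref{eq:M} has trace norm at most $Ce^{-\kappa x-4\kappa^2(\tau-a)}$. This bound does not depend on $\sigma$. It is integrable, by the formula for the Laplace transform of a Brownian passage time:
\begin{equation}\label{eq:dom}
\int_{-\infty}^\infty dx\,\ee_x\big[e^{-\kappa x-4\kappa^2(\tau-a)}\big]=\int_{-\infty}^\infty dx\,e^{-\kappa x-2\kappa\max\{b-x,0\}}<\infty.
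\end{equation}
In particular $M_\sigma$ is trace class.

The theorem follows from the next two identities, which we prove after showing how they are used.

\begin{lem}\label{lem:finite}
For every finite set $T\subset(a,\infty)$,
\[
\pp\big(\aip(t)\le t^2+b\text{ for all }t\in T\big)=\det(I-M_{\tau_T}).
\]
\end{lem}

\begin{lem}\label{lem:reflect}
For every $x\in\rr$, $\ \ee_x\big[\psi_{\tau,B(\tau)}\big]=\psi_{a,\,b+|x-b|}$.
\end{lem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The sets $T_n=\{a+k2^{-n}:1\le k\le4^n\}$ increase to a dense subset of $[a,\infty)$. The set $\{t\ge a:B(t)>b\}$ is relatively open, so $\tau_{T_n}\downarrow\tau$. By \eqref{eq:bounds}, the map $(t,y)\mapsto\psi_{t,y}$ is continuous from $[a,\infty)\times[b,\infty)$ to $L^2(0,\infty)$. Hence \eqref{eq:dom} and dominated convergence give $M_{\tau_{T_n}}\to M_\tau$ in trace norm. Since $\aip$ has continuous paths, Lemma \ref{lem:finite} yields
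\begin{equation}\label{eq:limit}
\pp\big(\aip(t)\le t^2+b\text{ for all }t\ge a\big)=\lim_{n\to\infty}\det(I-M_{\tau_{T_n}})=\det(I-M_\tau).
\end{equation}
Now insert Lemma \ref{lem:reflect} in \eqref{eq:M} and write $x=b\mp\lambda$ to get
\begin{equation}\label{eq:Mtau}
M_\tau=\int_0^\infty d\lambda\,(\varphi_{a,b-\lambda}+\varphi_{a,b+\lambda})\otimes\psi_{a,b+\lambda}.
\end{equation}
By \eqref{eq:phipsi}, with $r=b+a^2=m+\alpha_+^2$, the kernel of this operator is
\[
\int_0^\infty d\lambda\,\big[e^{2\alpha\lambda}\Ai(r+u-\lambda)+\Ai(r+u+\lambda)\big]\Ai(r+v+\lambda)=K_\alpha(m+u,m+v).
\]
Therefore $\det(I-M_\tau)=G^{2\to1}_\alpha(m)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:finite}]
Let $\mathcal H=L^2(T\times(b,\infty))$. By \eqref{eq:def} and \eqref{eq:gauge} the probability equals $\det(I+W-\Psi\Phi)_{\mathcal H}$, where $\Phi:\mathcal H\to L^2(0,\infty)$, $\Psi:L^2(0,\infty)\to\mathcal H$ and $W:\mathcal H\to\mathcal H$ have kernels
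\begin{gather*}
\Phi(u;t,y)=e^{-\gamma(t,y)}\varphi_{t,y}(u),\qquad\Psi(t,y;u)=e^{\gamma(t,y)}\psi_{t,y}(u),\\
W(s,x;t,y)=\uno{s<t}\,e^{\gamma(s,x)-\gamma(t,y)}p_{t-s}(y-x).
\end{gather*}
The first two kernels are $e^{\pm(t-a)u}\Ai(y+t^2+u)$, so $\Phi$ and $\Psi$ are Hilbert--Schmidt by \eqref{eq:airybd}. For $s<t$, the $(s,t)$ block of $W$ is the operator
\[
\int_{-\infty}^\infty d\lambda\,e^{(t-s)\lambda}\Ai(\cdot+s^2+\lambda)\otimes\Ai(\cdot+t^2+\lambda)
\]
on $L^2(b,\infty)$. By \eqref{eq:airybd}, with $c=(t-s)/4$ for $\lambda<0$ and $c=t-s$ for $\lambda\ge0$, the integrand has trace norm $O(e^{-(t-s)|\lambda|/2})$. So $W$ is trace class. It is also nilpotent, being strictly triangular in time. Factoring out $I+W$, whose determinant is $1$, we obtain
\begin{equation}\label{eq:factor}
\det(I+W-\Psi\Phi)=\det\big(I-\Phi(I+W)^{-1}\Psi\big)=\det\Big(I-\sum_{k=0}^{|T|-1}(-1)^k\,\Phi W^k\Psi\Big).
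\end{equation}

All the factors $e^{\pm\gamma}$ cancel in $\Phi W^k\Psi$. Writing $\chi_t=\uno{B(t)>b}$ and summing over times in $T$, we have
\begin{align*}
\Phi W^k\Psi&=\sum_{t_0<\dots<t_k}\int_{(b,\infty)^{k+1}}dy_0\cdots dy_k\,\prod_{i=1}^kp_{t_i-t_{i-1}}(y_i-y_{i-1})\;\varphi_{t_0,y_0}\otimes\psi_{t_k,y_k}\\
&=\sum_{t_0<\dots<t_k}\int_{-\infty}^\infty dx\,\ee_x\big[\chi_{t_0}\cdots\chi_{t_k}\;\varphi_{a,x}\otimes\psi_{t_k,B(t_k)}\big].
\end{align*}
In the second line we inserted $\varphi_{t_0,y_0}=\int dx\,\varphi_{a,x}\,p_{t_0-a}(y_0-x)$, which is the first identity in \eqref{eq:heat}. Fubini's theorem applies by \eqref{eq:bounds} and \eqref{eq:dom}, because $\chi_{t_k}=1$ forces $t_k\ge\tau$. Finally, for each $t\in T$,
\[
\sum_{k\ge0}(-1)^k\sum_{t_0<\dots<t_k=t}\chi_{t_0}\cdots\chi_{t_k}=\chi_t\prod_{s\in T,\,s<t}(1-\chi_s)=\uno{\tau_T=t}.
\]
Summing over $t$ shows that the alternating sum in \eqref{eq:factor} is $M_{\tau_T}$.
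\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:reflect}]
If $x>b$ then $\tau=a$ and both sides equal $\psi_{a,x}$. Suppose that $x\le b$ and fix $u>0$. The process $2b-B$ is again a Brownian motion, and $h_{-t}*p_{t-s}=h_{-s}$ for $s<t$ by \eqref{eq:heat}. Hence $t\mapsto\psi_{t,2b-B(t)}(u)$ is a continuous martingale. Up to time $\tau$ we have $2b-B(t)\ge b$, so the stopped martingale is bounded by \eqref{eq:bounds}. Since $B(\tau)=b=2b-B(\tau)$, optional stopping gives
\[
\ee_x\big[\psi_{\tau,B(\tau)}(u)\big]=\ee_x\big[\psi_{\tau,2b-B(\tau)}(u)\big]=\psi_{a,2b-x}(u).\qedhere
\]
\end{proof}

\begin{rem}\label{rem:bfs}
For completeness we recall why $G^{2\to1}_\alpha$ is the Airy$_{2\to1}$ marginal. In \cite{BFS08} that marginal is defined by the Fredholm series on $(m,\infty)$ of a double contour integral. With the contours moved to upward vertical lines, this kernel is
\[
\frac1{(2\pi\I)^2}\int_{c+\I\rr}dw\int_{-d+\I\rr}dz\,\frac{e^{w^3/3+\alpha w^2-\tilde yw}}{e^{z^3/3+\alpha z^2-\tilde xz}}\,\frac{2w}{w^2-z^2},\qquad c>d>|\alpha|,
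\]
where $\tilde x=x-\min\{0,\alpha\}^2$ and $\tilde y=y-\min\{0,\alpha\}^2$. Writing $2w/(w^2-z^2)=\int_\rr d\lambda\,e^{\lambda z-|\lambda|w}$ and inverting the Laplace transforms of $h_{\pm\alpha}$ turns it into $\int_\rr d\lambda\,h_{-\alpha}(\tilde x+\lambda)h_\alpha(\tilde y+|\lambda|)$. At $(x,y)=(m+u,m+v)$ this equals $e^{a(u-v)}M_\tau(u,v)$ by \eqref{eq:Mtau}, and the factor $e^{a(u-v)}$ cancels in every term of the Fredholm series.
\end{rem}

\end{document}
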